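\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\lb}[2]{[\![#1,#2]\!]}

\DeclareMathOperator{\charac}{char}

\begin{document}

\title[Non-amenable groups in division rings]{Non-amenable groups of units
in division rings with infinite center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be any noncommutative division ring with infinite center. We prove that
either $D^{\times}$ is non-amenable, or $D$ contains a free algebra and a
subgroup of $D^{\times}$ maps onto Thompson's group $F$. Hence $D^{\times}$
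always has a finitely generated subgroup of exponential growth. It is
non-amenable whenever $D$ is algebraic over its center or has a noncommutative
subalgebra of finite Gelfand--Kirillov dimension. For infinite-dimensional
algebraic division rings of characteristic zero, non-amenability is also proved
for noncentral normal subgroups, and for the symmetric and the unitary elements
of every involution.
\end{abstract}

\maketitle


\section{Introduction}\label{S:Intro}

A conjecture going back to Lichtman \cite{Lichtman77} predicts a free subgroup of
rank $2$ in the multiplicative group $D^{\times}$ of each noncommutative division
ring $D$. It was confirmed by Gon\c{c}alves \cite{G84} for division rings of finite
dimension over the center, by Chiba \cite{Chiba96} for uncountable centers, and by
Bell and Gon\c{c}alves \cite{BG20} for Ore extensions of commutative fields. The
general case is recorded as open in \cite{CH26}.

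Sharper versions ask for free subgroups inside every noncentral normal subgroup
\cite{GM86} or, when $D$ has an involution, for free subgroups with symmetric or
unitary generators. Such generators were found in finite dimension by
Gon\c{c}alves and Shirvani \cite{GS06}. Ferreira and Gon\c{c}alves \cite{FG15} found
them for many involutions on the division rings attached to the Heisenberg group
and to the Weyl algebra, and nilpotent groups in general were treated in
\cite{FGS18}.

When the center is countable, these results start from a subring of $D$ whose
structure is known. We assume nothing of that kind, and study the most familiar
consequence of having a free subgroup, namely non-amenability.

\medskip

Let us fix some terminology.

Groups are discrete. A group is \emph{amenable} if there is a left invariant,
finitely additive probability measure defined on all of its subsets. Abelian
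groups are amenable, noncyclic free groups are not, and amenability passes to
subgroups, quotients, extensions and directed unions.

We write $[a,b]=a^{-1}b^{-1}ab$ in a group and $\lb{a}{b}=ab-ba$ in a ring. By
\emph{Thompson's group} we mean
\begin{equation}\label{eq:F}
F=\langle A,B : [AB^{-1},A^{-1}BA]=[AB^{-1},A^{-2}BA^{2}]=1\rangle .
\end{equation}

If an algebra $A$ is given with a finite set of generators, $A_m$ is the span of
the products of at most $m$ of them. Relative to an involution $\ast$, which need
not fix the center, we call $a$ \emph{symmetric}, \emph{anti-symmetric} or
\emph{unitary} according as $a^{\ast}$ equals $a$, $-a$ or $a^{-1}$.

Our principal theorem covers, among others, all noncommutative division rings of
characteristic zero.

\begin{theorem}\label{T:Main}
Let $D$ be a noncommutative division ring with infinite center $k$. Then
$D^{\times}$ is non-amenable, unless all of the following hold:
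\begin{enumerate}[(i)]
\item some subgroup of $D^{\times}$ maps onto $F$;\label{M:F}
\item $D$ contains a free $k$-algebra of rank $2$;\label{M:free}
\item every noncommutative finitely generated $k$-subalgebra $A$ of $D$ satisfies
  $$\liminf_{m\to\infty}\frac{\log\dim_k A_m}{\sqrt m}>0.$$\label{M:growth}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:Main}
Let $D$ be a noncommutative division ring with infinite center $k$.
\begin{enumerate}[(a)]
\item $D^{\times}$ has a finitely generated subgroup of exponential growth.
\item $D^{\times}$ is non-amenable if $D$ has no free $k$-subalgebra of rank $2$,
  and in particular if $D$ is algebraic over $k$.
\item $D^{\times}$ is non-amenable if $D$ has a noncommutative $k$-subalgebra of
  finite Gelfand--Kirillov dimension.
\item If $F$ is non-amenable, then so is $D^{\times}$.
\end{enumerate}
\end{corollary}

\begin{proof}
A non-amenable group has a finitely generated non-amenable subgroup, and such a
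subgroup grows exponentially. If $D^{\times}$ is amenable, it contains a free
semigroup of rank $2$, by \eqref{M:free}. This gives (a). Parts (b), (c) and (d)
follow from \eqref{M:free}, \eqref{M:growth} and \eqref{M:F}, respectively.
\end{proof}

Two limitations should be stated. We produce no free subgroups. Also, in full
generality the non-amenability of $D^{\times}$ is only reduced to that of the single
group $F$. We neither prove nor use the latter.

The proof of Theorem~\ref{T:Main} has two steps. An invariant measure on
$D^{\times}$ forces a noncommutative form of Chevalley's extension theorem for
valuations (Section~\ref{S:Means}), and hence an action of $D^{\times}$ on an ordered
set in which a prescribed element acts nontrivially. We then prescribe a double
commutator which can act nontrivially only if there is a ping-pong configuration
(Section~\ref{S:Proof1}).

For algebraic division rings we also reach the smaller groups considered in
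\cite{GM86,GS06,FG15}. Such rings can no longer be expected to reduce to the
finite-dimensional case, in view of the counterexample to the Kurosh problem given
in the preprint \cite{OAI26}.

\begin{theorem}\label{T:Alg}
Let $D$ be a division ring of characteristic zero, algebraic and
infinite-dimensional over its center. The following groups are non-amenable:
\begin{enumerate}[(i)]
\item for every involution on $D$, the group of unitary elements and the group
  generated by the nonzero symmetric elements;\label{A:inv}
\item every noncentral normal subgroup of $D^{\times}$.\label{A:normal}
\end{enumerate}
\end{theorem}

Section~\ref{S:Proof2} contains the proof of Theorem~\ref{T:Alg}.


\section{Main tools}\label{S:Tools}

We collect here the results quoted later. A division ring is \emph{centrally
finite} if it has finite dimension over its center.

\begin{theorem}\label{T:G}\cite{G84}
The multiplicative group of a noncommutative centrally finite division ring has a
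free subgroup of rank $2$.\qed
\end{theorem}

The next statement combines results of Amitsur \cite{A65,A69} with Kaplansky's
theorem on polynomial identities.

\begin{theorem}\label{T:PI}
A division ring is centrally finite in each of the following cases:
\begin{enumerate}[(a)]
\item it satisfies a nontrivial polynomial identity, or a nontrivial generalized
  polynomial identity;
\item it has an involution whose symmetric elements, or whose anti-symmetric
  elements, satisfy a nontrivial polynomial identity.\qed
\end{enumerate}
\end{theorem}

For subsets $X,Y$ of a ring, $\lb{X}{Y}$ is the additive group generated by the
elements $\lb{x}{y}$ with $x\in X$ and $y\in Y$.

\begin{theorem}\label{T:Herstein}\cite[Chapter~1]{H69}
Let $D$ be a division ring of characteristic different from $2$, and let
$L=\lb{D}{D}$. An additive subgroup $W$ of $D$ with $\lb{L}{W}\subseteq W$ is central
or contains $L$.\qed
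\end{theorem}

\begin{theorem}\label{T:F}\cite[Theorem~4.3]{CFP96}
Every proper quotient of $F$ is abelian.\qed
\end{theorem}

We also use the following classical facts about a division ring $D$ with center
$k$; see \cite[Chapter~5]{Lam}.
\begin{itemize}
\item If $D$ is algebraic over a finite field, it is commutative (Jacobson).
\item A division subring normalized by $D^{\times}$ is central or equal to $D$
  (Cartan--Brauer--Hua).
\item The minimal polynomial over $k$ of an algebraic element $s$ is a product of
  factors $X-s_i$, where the $s_i$ are conjugates of $s$ (Wedderburn).
\item If $K$ is a subfield of finite degree over $k$, then $K$ is the center of its
  centralizer.
\end{itemize}

The last tool is a standard remark on fields.

\begin{lemma}\label{L:dense}
Let $k$ be a field which is not algebraic over a finite field, and let
$\alpha_1,\dots,\alpha_n\in\overline{k}$ be separable over $k$. There is a
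nonarchimedean absolute value on $\overline{k}$, nontrivial on $k$, for which each
$\alpha_i$ is a limit of elements of $k$. If $\charac k=0$, it can be chosen
nontrivial on $\Q$, with each $\alpha_i$ a limit of rational numbers.
\end{lemma}

\begin{proof}
Nonarchimedean absolute values extend to all field extensions. In characteristic
zero, $\Q(\alpha_1,\dots,\alpha_n)$ embeds in some $\Q_p$, by \cite{C76}.

In positive characteristic, a separating transcendence basis of a large enough
finitely generated subfield of $k$ gives a subfield $K(t)\subseteq k$, with $t$
transcendental over $K$, over which the $\alpha_i$ generate a finite separable
extension $E$. Let $f\in K[t][X]$ be the minimal polynomial of an integral primitive
element. By Euclid's argument, $f$ has a root modulo infinitely many primes of
$K[t]$, and so it has a simple root modulo one of them. Hensel's lemma embeds $E$ in
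the corresponding completion of $K(t)$.
\end{proof}


\section{Total subrings and their ordered sets}\label{S:Total}

Let $D$ be a division ring with center $k$. By a \emph{total subring} we mean a
$k$-subalgebra $O$ of $D$ which contains $d$ or $d^{-1}$, for every
$d\in D^{\times}$. It need not be invariant under conjugation. We fix such a subring
throughout this section.

The set $\Omega=\{aO : a\in D^{\times}\}$ is totally ordered by declaring
$aO\geq bO$ when $aO\subseteq bO$. We write $o$ for the point $O$. The group
$D^{\times}$ acts on $\Omega$ by left multiplication and preserves the order, and
$k^{\times}$ acts trivially. Setting $0\cdot\omega=\infty$, we have
\begin{equation}\label{eq:ultra}
(a+b)\omega\geq\min(a\omega,b\omega),\quad\text{with equality if }
a\omega\neq b\omega .
\end{equation}
It follows that elements of $D^{\times}$ with pairwise distinct values at one point
are linearly independent over $k$. In particular, a nonzero element which is
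algebraic over $k$ acts trivially on $\Omega$.

Suppose that $g\omega\neq\omega$. The convex hull of $\{g^n\omega : n\in\Z\}$ is
called an \emph{orbital} of $g$. All of its points are moved by $g$ in the same
direction, and distinct orbitals of $g$ are disjoint. Two orbitals, of possibly
different elements, are \emph{linked} if they meet and neither contains the other.
This is a version of the crossings used in the study of group actions on the line
(see \cite{N10}).

For subsets of $\Omega$, the notation $X<Y$ means that each point of $X$ lies below
each point of $Y$.

\begin{lemma}\label{L:pingpong}
Suppose that $\Omega$ contains linked orbitals. Then there are a convex set
$J\subseteq\Omega$, a point $\omega_0\in J$ and elements $a,b\in D^{\times}$ such that
\begin{equation}\label{eq:pp}
aJ\subseteq J,\qquad bJ\subseteq J,\qquad aJ<\omega_0<bJ.
\end{equation}
The elements $a$ and $b$ freely generate a free $k$-algebra.
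\end{lemma}

\begin{proof}
Let $X$ and $Y$ be linked orbitals of $f$ and $g$, named so that $X$ has a point
$\xi<Y$ and $Y$ has a point $\eta>X$. Passing to inverses if necessary, assume that
$f$ moves the points of $X$ up and $g$ moves those of $Y$ down. Both then map
$J=X\cap Y$ into itself. Take $\omega_0\in J$. For large $n$,
$$g^nJ<g^n\eta<\omega_0<f^n\xi<f^nJ,$$
so we may take $a=g^n$ and $b=f^n$.

Distinct monomials in $a$ and $b$ have distinct values at $\omega_0$, as one sees
from \eqref{eq:pp} after cancelling their common initial segment. Hence the
monomials are linearly independent.
\end{proof}

The next lemma uses the addition of $D$ to build elements with small support. Its
last step is the usual argument for two elements with overlapping supports, as in
\cite{KKL19}.

\begin{lemma}\label{L:F}
If $\Omega$ contains linked orbitals, then a subgroup of $D^{\times}$ maps onto $F$.
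\end{lemma}

\begin{proof}
By \eqref{eq:pp}, the eight monomials of length $3$ in $a$ and $b$ map $J$ onto
eight subsets of $J$, which are linearly ordered by $<$. Choose four of these
monomials $h_1,\dots,h_4$, avoiding the lowest and the highest, so that the sets
$J_i=h_iJ$ satisfy $J_1<J_2<J_3<J_4$.

Fix $i<j$, put $d=h_j+h_i^{-1}$, and let $\omega\in J$. We apply \eqref{eq:ultra} in
three cases.
\begin{itemize}
\item If $\omega<J_i$, then $h_i^{-1}\omega<\omega<h_j\omega$, so $d\omega<\omega$.
\item If $\omega>J_j$, then $h_j\omega<\omega<h_i^{-1}\omega$, so $d\omega<\omega$.
\item If $J_i<\omega<J_j$, then $h_i^{-1}\omega>J$, so $d\omega=h_j\omega\in J_j$.
\end{itemize}
In particular $d\neq 0,-1$, and we may define $p_{ij}=(1+d^{-1})^{-1}$. In the first
two cases $d^{-1}\omega>\omega$, so $p_{ij}$ fixes $\omega$. In the third case
$(1+d^{-1})d\omega=\min(d\omega,\omega)=\omega$, so $p_{ij}\omega=d\omega\in J_j$. Since
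$J$ is convex and has points below $J_i$ and above $J_j$, it follows that $p_{ij}$
maps $J$ onto itself.

Let $p$ and $q$ be the permutations of $J$ induced by $p_{13}$ and $p_{24}$, and put
$t=qp$. Then $tJ_2\subseteq qJ_3\subseteq J_4$. Let $T_i$ be the set of those
$\omega\in J$ for which $\omega<J_i$ fails. We obtain $tT_2\subseteq T_4\subseteq T_2$.

Now $q$ is supported in $T_2$, so $t^nqt^{-n}$ is supported in $T_4$ for all
$n\geq1$. As $p$ fixes $T_4$ pointwise, it commutes with these elements. Thus
$A=t^{-1}$ and $B=q^{-1}$, for which $AB^{-1}=p^{-1}$, satisfy the relations
\eqref{eq:F}. Finally, $q$ moves the points of $J_3$ and $tqt^{-1}$ does not, so
$\langle p,q\rangle$ is not abelian. By Theorem~\ref{T:F} it is isomorphic to $F$.
\end{proof}

\begin{lemma}\label{L:growth}
Let $k_0$ be a subfield of $k$, and suppose that $D$ is the division ring of left
quotients of a finitely generated $k_0$-algebra $A$. Put $d_m=\dim_{k_0}A_m$. If
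$\Omega$ contains linked orbitals, then $\liminf(\log d_m)/\sqrt m>0$.
\end{lemma}

\begin{proof}
Let $V$ be a $k_0$-subspace of $D$ of finite dimension $d\geq1$, and let
$\omega\in\Omega$. The subspaces $\{v\in V : v\omega\geq\theta\}$, for $\theta\in\Omega$,
filter $V$. List the jumps of this filtration, with multiplicities, as
$\theta_1(\omega)\leq\dots\leq\theta_d(\omega)$, and call this multiset $\Theta_V(\omega)$.
If $\omega<\omega'$, then $v\omega<v\omega'$ for all $v\neq0$. Hence each $\theta_j$ is a
strictly increasing function on $\Omega$.

Take $a,b,\omega_0$ as in Lemma~\ref{L:pingpong}. Suppose that $V$, $Va$ and $Vb$ lie
in a subspace $W$ of dimension $d+e$. For every $\omega$, the multisets
$$\Theta_V(\omega),\qquad\Theta_V(a\omega)=\Theta_{Va}(\omega),\qquad
\Theta_V(b\omega)=\Theta_{Vb}(\omega)$$
are contained in $\Theta_W(\omega)$, so any two of them share at least $d-e$ entries.
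Therefore, for a monomial $w$ of length $n$ in $a$ and $b$, the multisets
$\Theta_V(w\omega_0)$ and $\Theta_V(\omega_0)$ share at least $d-ne$ entries.

Count the pairs $(j,w)$ such that $\theta_j(w\omega_0)$ occurs in $\Theta_V(\omega_0)$.
The $2^n$ points $w\omega_0$ are distinct and $\theta_j$ is injective, so each $j$
belongs to at most $d$ pairs. Thus $2^n(d-ne)\leq d^2$. With
$n=\lceil\log_2d\rceil+1$ this yields $ne\geq d/2$, whence
\begin{equation}\label{eq:iso}
e\geq\frac{d}{2(\log_2d+2)}.
\end{equation}

Choose $r\geq1$ and $u\neq0$ with $u,ua,ub\in A_r$. Apply \eqref{eq:iso} to $V=A_mu$
and $W=A_{m+r}$. For $\ell_m=\log_2d_m+2$ we get
$$\ell_{m+r}\geq\ell_m+\log_2\Bigl(1+\frac1{2\ell_m}\Bigr)\geq\ell_m+\frac1{2\ell_m}.$$
So $\ell_{m+r}^2\geq\ell_m^2+1$ for all $m$, and the lemma follows.
\end{proof}


\section{Total subrings from invariant measures}\label{S:Means}

In a field, Chevalley's extension theorem makes any transcendental element a
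non-unit of some valuation ring. We show that amenability can take the place of
commutativity. For the general idea of combining invariant measures with orderings,
compare \cite{M06}.

We begin with a purely algebraic lemma. Its hypothesis makes the lattice of right
ideals of $R$ distributive, and its conclusion belongs to the theory of such rings
due to Stephenson \cite{S74} and Brungs \cite{B76}. We include a direct proof.

\begin{lemma}\label{L:local}
Let $R$ be a subring of a division ring $E$. Suppose that for every $s\in E$ there
is $\lambda\in R$, central in $E$, such that $s\neq\lambda$ and $(s-\lambda)^{-1}\in R$.
Let $0\neq z\in R$, with $z^{-1}\notin R$. Then $R$ lies in a subring of $E$ which
contains $s$ or $s^{-1}$ for every $s\in E^{\times}$, but does not contain $z^{-1}$.
\end{lemma}

\begin{proof}
Given $s$, write $r=(s-\lambda)^{-1}$. Then
\begin{equation}\label{eq:res}
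sr=1+\lambda r,\qquad\text{with } r,\lambda\in R\text{ and }\lambda\text{ central}.
\end{equation}
Let $\p$ be a maximal right ideal of $R$ containing $z$.

We claim that $\p$ is two-sided. Otherwise, the simple module $R/\p$ has nonzero
elements $m$ and $m'$ with different annihilators. Both annihilators are maximal
right ideals, so there exist $x,y\in R$ with
$$mx=m,\quad m'x=0,\quad my=0,\quad m'y=m.$$
For $s=y^{-1}x$, equation \eqref{eq:res} reads $xr=y(1+\lambda r)$. Applying both
sides to $m$ gives $mr=0$. Applying them to $m'$ gives $0=m+mr\lambda=m$, which is
absurd.

Thus $R/\p$ is a division ring, and $S=R\setminus\p$ is multiplicatively closed.
Given $x\in R$ and $y\in S$, we again have an equation $xr=y(1+\lambda r)$. Here
$r\in S$, since otherwise $y\in\p$. So $S$ is a right Ore set, and $RS^{-1}$ is a
subring of $E$.

Let $s\neq0$. In \eqref{eq:res}, one of $r$ and $1+\lambda r$ belongs to $S$. Hence
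$RS^{-1}$ contains $s=(1+\lambda r)r^{-1}$ or its inverse. Finally, an equation
$z^{-1}=xy^{-1}$ with $x\in R$ and $y\in S$ would give $y=zx\in\p$.
\end{proof}

\begin{proposition}\label{P:Chevalley}
Let $D$ be a division ring with infinite center $k$, and let $z\in D$ be
transcendental over $k$. If $D^{\times}$ is amenable, then $D$ has a total subring
which contains $z$ but not $z^{-1}$.
\end{proposition}

\begin{proof}
Choose a basis $(e_i)$ of $D$ as a left vector space over $k(z)$. Let
$\nu(\sum f_ie_i)$ be the least order of vanishing of the $f_i$ at $z=0$, with
$\nu(0)=\infty$. For $a,b\in D$ and $\lambda\in k^{\times}$,
$$\nu(a+b)\geq\min(\nu(a),\nu(b)),\qquad\nu(\lambda a)=\nu(a),\qquad\nu(za)=\nu(a)+1.$$
Let $\mu$ be a left invariant, finitely additive probability measure on
$D^{\times}$. For $s\in D$ put
$$\delta(s)=\mu\{g\in D^{\times} : \nu(sg)<\nu(g)\}.$$
Then $\delta$ vanishes on $k$ and at $z$, whereas $\delta(z^{-1})=1$. Moreover,
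\begin{equation}\label{eq:delta}
\delta(s+t)\leq\delta(s)+\delta(t)\qquad\text{and}\qquad\delta(st)\leq\delta(s)+\delta(t).
\end{equation}
The first inequality is clear. For the second, let $t\neq0$. If $\nu(stg)<\nu(g)$,
then $\nu(tg)<\nu(g)$ or $\nu(stg)<\nu(tg)$. By invariance, the latter condition
defines a set of measure $\delta(s)$.

Fix $s\in D$. For $\lambda\in k\setminus\{s\}$ let
$$B_{\lambda}=\{g\in D^{\times} : \nu((s-\lambda)g)>\nu(g)\}.$$
These sets are pairwise disjoint, because $\nu((\lambda-\lambda')g)=\nu(g)$ for
$\lambda\neq\lambda'$. By invariance,
$\delta((s-\lambda)^{-1})=\mu((s-\lambda)B_{\lambda})=\mu(B_{\lambda})$. As $k$ is infinite,
\begin{equation}\label{eq:inf}
\inf_{\lambda\in k\setminus\{s\}}\delta\bigl((s-\lambda)^{-1}\bigr)=0.
\end{equation}

Let $E\supseteq D$ be the ultrapower of $D$ along a nonprincipal ultrafilter
$\mathcal{U}$ on the positive integers, and let
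$$R=\{(s_n)\in E : \lim\nolimits_{\mathcal U}\delta(s_n)=0\}.$$
By \eqref{eq:delta}, $R$ is a subring of the division ring $E$. It contains $z$ and
all sequences from $k$, but not $z^{-1}$. Given $s=(s_n)\in E$, use \eqref{eq:inf} to
choose $\lambda_n\in k\setminus\{s_n\}$ with $\delta((s_n-\lambda_n)^{-1})<1/n$. Then
$\lambda=(\lambda_n)$ is as required in Lemma~\ref{L:local}. It remains to intersect
with $D$ the subring given by that lemma.
\end{proof}


\section{Algebraic elements}\label{S:Alg}

Proposition~\ref{P:Chevalley} says nothing if $D$ is algebraic over its center. In
that case we use the fact that an invariant measure concentrates near eigenspaces,
an idea familiar from Furstenberg's proof of the Borel density theorem \cite{F76}.

\begin{lemma}\label{L:chi}
Let $D$ be a division ring whose center $k$ is not algebraic over a finite field.
Let $T\subseteq D$ be a set of separable algebraic elements, and let $G$ be an
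amenable subgroup of $D^{\times}$. Assume one of the following:
\begin{enumerate}[(a)]
\item $s-\lambda\in G$ for all $s\in T\setminus k$ and $\lambda\in k$;
\item $\charac k=0$, and $(s+\lambda)(s-\lambda)^{-1}\in G$ for all
  $s\in T\setminus k$ and $\lambda\in\Q$.
\end{enumerate}
Then there is a $k$-linear map $\chi\colon D\to\overline{k}$ whose restriction to
$k(s)$ is a $k$-embedding of fields, for every $s\in T$.
\end{lemma}

\begin{proof}
We have to choose a root $\alpha_s$ of the minimal polynomial of each $s\in T$ in
such a way that, for finite sums with $f_s\in k[X]$,
\begin{equation}\label{eq:consistent}
\sum f_s(s)=0\quad\text{implies}\quad\sum f_s(\alpha_s)=0.
\end{equation}
Indeed, $\chi$ is then well defined on $\sum k(s)$, and can be extended linearly to
$D$. There are finitely many choices for each $\alpha_s$, so by compactness we may
assume that $T$ is finite.

Apply Lemma~\ref{L:dense} to all the roots of all these minimal polynomials. Give
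the algebra $V=D\otimes_k\overline{k}$ the supremum norm with respect to some
$\overline{k}$-basis. No compatibility of this norm with the product of $V$ is
needed. For $s\in T$ we have
$k(s)\otimes_k\overline{k}=\bigoplus_{\alpha}\overline{k}e_{s,\alpha}$, where $\alpha$ runs
over the roots and the $e_{s,\alpha}$ are orthogonal idempotents with
$se_{s,\alpha}=\alpha e_{s,\alpha}$.

Fix $s$ and two distinct roots $\alpha$ and $\beta$. Then $s\notin k$ and
$\alpha\neq0$. Let $u(X)=X-\lambda$ in case (a), and $u(X)=(X+\lambda)/(X-\lambda)$ in
case (b). For $\lambda$ close enough to $\alpha$ we have $|u(\alpha)|\neq|u(\beta)|$.
Consider the function
$$\rho\colon G\longrightarrow(0,\infty),\qquad
\rho(g)=\|e_{s,\alpha}g\|/\|e_{s,\beta}g\|.$$
It satisfies $\rho(u(s)g)=|u(\alpha)/u(\beta)|\,\rho(g)$. Hence, for each $C>1$, the set
where $C^{-1}\leq\rho\leq C$ has infinitely many disjoint left translates. So it has
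measure zero.

We may therefore choose $g_C\in G$ outside all of the finitely many sets so
obtained. For each $s$ there is then a root $\alpha_s$ such that
$\|e_{s,\beta}g_C\|<C^{-1}\|e_{s,\alpha_s}g_C\|$ for all $\beta\neq\alpha_s$. As the norm is
ultrametric, $\|e_{s,\alpha_s}g_C\|=\|g_C\|$. Let $C$ tend to infinity along a sequence
on which the $\alpha_s$ do not change. For every $f\in k[X]$,
$$\|f(s)g_C-f(\alpha_s)g_C\|\,/\,\|g_C\|\longrightarrow0 .$$
Summing over $s$ gives \eqref{eq:consistent}.
\end{proof}

\begin{lemma}\label{L:identity}
In the situation of Lemma~\ref{L:chi}, suppose that $T=D$, or that $\charac k=0$
and $T$ is the set of all symmetric, or of all anti-symmetric, elements for an
involution. Then $D$ is centrally finite.
\end{lemma}

\begin{proof}
Fix $s\in T$ and put $h_n(t)=\sum_{i+j=n}s^its^j$. For even $n$, the map $h_n$ sends
$T$ to $T$. Let $t\in T$. There are infinitely many $\lambda\in k$ with
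$s+\lambda t\in T$, and for these
$$\chi\bigl((s+\lambda t)^{n+1}\bigr)=\bigl(\chi(s)+\lambda\chi(t)\bigr)^{n+1}.$$
The terms of degree one in $\lambda$ give $\chi(h_n(t))=(n+1)\chi(s)^n\chi(t)$.

Consequently $\chi$ vanishes at $w=9h_4(t)-5h_2(h_2(t))$. But $w\in T$, and $\chi$ is
injective on $k(w)$. So $w=0$, that is,
$$4s^4t-s^3ts-6s^2ts^2-sts^3+4ts^4=0\qquad\text{for all }s,t\in T.$$
This identity is nontrivial in every characteristic, and Theorem~\ref{T:PI} applies.
\end{proof}

\begin{proposition}\label{P:algebraic}
If $D$ is a noncommutative division ring which is algebraic over its center $k$,
then $D^{\times}$ is non-amenable.
\end{proposition}

\begin{proof}
Suppose that $D^{\times}$ is amenable. By Theorem~\ref{T:G}, it is enough to find a
noncommutative centrally finite division subring. By Jacobson's theorem, $k$ is not
algebraic over a finite field. If all elements of $D$ are separable over $k$, then
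$D$ itself is centrally finite, by Lemma~\ref{L:identity}.

Otherwise $\charac k=p>0$, and some $a\in D$ lies outside $k(a^p)$. The centralizer
$C$ of $a^p$ has center $k(a^p)$. So $\partial=\lb{a}{\,\cdot\,}$ is a nonzero derivation
of $C$ with $\partial^p=0$. Take $y\in C$ with $\partial y\neq0=\partial^2y$, and put
$b=y(\partial y)^{-1}$. Then $ab-ba=1$. The ring generated by $a$ and $b$ is a finite
module over its central subring $\mathbb{F}_p[a^p,b^p]$. Its division ring of
quotients is therefore noncommutative and centrally finite.
\end{proof}


\section{Proof of Theorem \ref{T:Main}}\label{S:Proof1}

In view of Section~\ref{S:Total}, the essential point is the following.

\begin{proposition}\label{P:linked}
Let $D$ be a noncommutative division ring with infinite center $k$. If $D^{\times}$
is amenable, then $D$ has a total subring whose ordered set contains linked
orbitals.
\end{proposition}

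\begin{proof}
By Proposition~\ref{P:algebraic}, there is $x\in D$ transcendental over $k$. In
particular, $D$ is not centrally finite.

\medskip

\noindent\textit{A nontrivial double commutator.} Consider the generalized
polynomial
$$P(Y)=\lb{\,\lb{x}{Y}}{\lb{x^{-1}}{Y}\,}.$$
It is nontrivial, because the powers of $x$ are linearly independent over $k$ and
the monomial $xYx^{-1}Y$ has coefficient $1$. By Theorem~\ref{T:PI}, there is $y\in D$
with $P(y)\neq0$. Clearly $y\notin k$. Fix distinct $\alpha,\beta\in k\setminus\{0,1\}$ and
set
\begin{align*}
x_1&=1+\varepsilon x, & y_1&=1+\varepsilon y,\\
x_2&=1+\varepsilon x^{-1}, & y_2&=(1+\alpha\varepsilon y)(1+\beta\varepsilon y)^{-1},
\end{align*}
$$c=\bigl[[x_1,y_1],[x_2,y_2]\bigr].$$
If $\varepsilon$ is a central indeterminate, expansion in $D[[\varepsilon]]$ gives
$$c=1+(\alpha-\beta)P(y)\varepsilon^4+\cdots.$$
So $c-1$ is a quotient of two nonzero polynomials in $D[\varepsilon]$, each of which has
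only finitely many roots in $k$. We can therefore specialize $\varepsilon$ to an element
of $k\setminus\{0,1,-1\}$ for which $c\neq1$, and we do so from now on.

As functions of $x$, the elements $x_1$ and $x_2$ are M\"obius transformations. Their
zeros and poles are the four distinct points $-1/\varepsilon,\infty,-\varepsilon,0$. The same
is true of $y_1$ and $y_2$ as functions of $y$, with the points
$-1/\varepsilon,\infty,-1/(\alpha\varepsilon),-1/(\beta\varepsilon)$. Call $x_1$ and $x_2$
\emph{partners}, and likewise $y_1$ and $y_2$. Let $H=\langle x_1,x_2,y_1,y_2\rangle$.

\medskip

\noindent\textit{Choice of the total subring.} We claim that there is a total
subring such that
\begin{equation}\label{eq:choice}
H\text{ does not fix }o,\qquad\text{and}\qquad(c-1)o=o.
\end{equation}
If $c$ is transcendental over $k$, apply Proposition~\ref{P:Chevalley} with $z=c$.
Then $co>o$, and \eqref{eq:ultra} gives $(c-1)o=o$. If $c$ is algebraic, apply it with
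$z=x_1$. Then $x_1o>o$, and the nonzero algebraic element $c-1$ acts trivially.

\medskip

\noindent\textit{Existence of linked orbitals.} Suppose that no two orbitals are
linked. The orbitals of the four generators of $H$ which contain $o$ then form a
finite chain, which is nonempty by \eqref{eq:choice}. Let $I$ be the largest one, an
orbital of the generator $g$, say.

If an orbital of a generator meets $I$, it is comparable with $I$. It cannot contain
$I$ properly, so it lies in $I$. Hence $H$ preserves $I$. Put
$$U=\{u\in D^{\times} : (u-1)\omega>\omega\text{ for all }\omega\in I\}.$$
By \eqref{eq:ultra}, the elements of $U$ fix $I$ pointwise. The identities
$$uv-1=(u-1)v+(v-1)\qquad\text{and}\qquad u^{-1}-1=-(u-1)u^{-1}$$
then show that $U$ is a subgroup. It is normalized by $H$, since $H$ preserves $I$.

Let $t$ be whichever of $g$ and $g^{-1}$ moves the points of $I$ up. The partner $g'$
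of $g$ is a M\"obius function of $t$, with a finite nonzero value $\lambda\in k$ at
$t=0$. Thus
$$\lambda^{-1}g'-1=\gamma t(1+\gamma't)^{-1}\qquad\text{for some }\gamma,\gamma'\in k.$$
Since $1+\gamma't$ fixes $I$ pointwise, the right-hand side moves every point of $I$
up. So $g'\in k^{\times}U$, and $g'$ is central in $H/(H\cap U)$.

Whichever generator $g'$ may be, one of $[x_1,y_1]$ and $[x_2,y_2]$ therefore belongs
to $U$. It follows that $c\in U$. Then $(c-1)o>o$, contrary to \eqref{eq:choice}.
\end{proof}

Now let $D$ be as in Theorem~\ref{T:Main}, and suppose that $D^{\times}$ is amenable.
Statements \eqref{M:F} and \eqref{M:free} follow from Proposition~\ref{P:linked},
together with Lemmas~\ref{L:F} and \ref{L:pingpong}.

Suppose that a noncommutative finitely generated subalgebra $A$ violates
\eqref{M:growth}. Then $A$ has no free subalgebra of rank $2$. So it is a left Ore
domain, because nonzero elements $a,b$ with $Aa\cap Ab=0$ would generate such a
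subalgebra. Its division ring of left quotients $D_0\subseteq D$ is noncommutative,
the center of $D_0$ contains $k$, and $D_0^{\times}$ is amenable.
Proposition~\ref{P:linked} and Lemma~\ref{L:growth}, applied to $D_0$, give a
contradiction. Theorem~\ref{T:Main} is proved.


\section{Proof of Theorem \ref{T:Alg}}\label{S:Proof2}

Let $k$ be the center of $D$.

\medskip

\noindent\textit{Symmetric and unitary elements.} Let $s\notin k$ and $\lambda\in\Q$.
The element $(s+\lambda)(s-\lambda)^{-1}$ is symmetric if $s$ is symmetric, and unitary
if $s$ is anti-symmetric. Suppose that one of the two groups in \eqref{A:inv} is
amenable. Then condition (b) of Lemma~\ref{L:chi} holds, with $T$ the set of
anti-symmetric or of symmetric elements, respectively. By Lemma~\ref{L:identity},
$D$ is centrally finite, contrary to the hypothesis.

\medskip

\noindent\textit{Normal subgroups.} Suppose that $N$ is a noncentral amenable normal
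subgroup of $D^{\times}$. Fix $s\in D\setminus k$. Let $T=\{nsn^{-1} : n\in N\}$, and let
$W$ be the $k$-span of $T$. The group $G=N\cdot k(s)^{\times}$ is amenable, and it
contains $k(t)^{\times}$ for all $t\in T$. Let $\chi$ be given by Lemma~\ref{L:chi}. Its
values on $T$ are roots of the minimal polynomial of $s$, so they are finite in
number.

Take $t\in T$, $a\in N$ and $y\in D$. For $\lambda\in k$ with $1+\lambda y\neq0$, put
$$n_{\lambda}=(1+\lambda y)a(1+\lambda y)^{-1}a^{-1}\in N\qquad\text{and}\qquad
t_{\lambda}=n_{\lambda}tn_{\lambda}^{-1}\in T.$$
Since $y$ is algebraic, $t_{\lambda}$ is a rational function of $\lambda$ with values in a
finite-dimensional subspace of $D$. It is regular at $0$, where its derivative is
$\lb{y-aya^{-1}}{t}$. This derivative lies in $W$. It also lies in $\ker\chi$, because
the rational function $\chi(t_{\lambda})$ takes finitely many values and so is constant.
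Replacing $y$ by $ya$, we obtain
$$\lb{\,\lb{y}{a}}{t}\in W\cap\ker\chi .$$

The $k$-span of $N$ is a subalgebra of the algebraic division ring $D$, hence a
division subring. By the Cartan--Brauer--Hua theorem, it is all of $D$. With
$L=\lb{D}{D}$, we have thus shown that $\lb{L}{W}\subseteq W\cap\ker\chi$. As $W$ is not
central, Theorem~\ref{T:Herstein} gives $L\subseteq W$. So $\chi$ vanishes on
$\lb{L}{L}$.

The subgroup $\lb{L}{L}$ is not central, since $D$ satisfies no polynomial identity.
A second use of Theorem~\ref{T:Herstein} shows that it contains $L$. Hence
$\chi(L)=0$.

Finally, factor the minimal polynomial of $s$ as $(X-s_1)\cdots(X-s_m)$, with each
$s_i$ conjugate to $s$. We have $s_i-s\in L$, because $dsd^{-1}-s=\lb{d}{sd^{-1}}$. Also
$s_1+\dots+s_m\in k$. Therefore
$$m\chi(s)=\chi(s_1+\dots+s_m)=s_1+\dots+s_m\in k.$$
So the minimal polynomial of $s$ has the root $\chi(s)$ in $k$, which contradicts
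$s\notin k$. Theorem~\ref{T:Alg} is proved.


\section{Final remarks}\label{S:Rem}

If the center has $q$ elements, the disjointness argument behind \eqref{eq:inf} gives
only the bound $1/q$. Theorem~\ref{T:Main} can still be applied to any noncommutative
division subring with infinite center, such as a noncommutative centralizer of a
transcendental element.

Proposition~\ref{P:Chevalley} uses the invariance of the measure under every nonzero
element $s-\lambda$ of $D$. For this reason we have treated normal subgroups and
involutions only in the algebraic case.

\begin{problem}
Does Theorem~\ref{T:Main} hold for division rings with finite center? For $D$
infinite-dimensional over its center and of characteristic different from $2$, does
it hold with $D^{\times}$ replaced by a noncentral normal subgroup, or by the unitary
group of an involution?
\end{problem}


\end{document}
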